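\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kb}[1]{\mathcal K^b(\operatorname{proj}#1)}

\title{Lifting quaternion blocks with three simple modules\\ by means of character values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Eisele on blocks over a $2$-adic ring with a given generalized quaternion defect group and three simple modules: their Morita equivalence classes can be detected over the residue field, and they are all derived equivalent. The proof reads off a basic order from the lattice spanned by its character values.
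\end{abstract}

\section{Introduction}

Throughout, $\OO$ is a complete discrete valuation ring with uniformizer $\pi$. Its field of fractions $K$ has characteristic $0$, and its residue field $k$ is algebraically closed of characteristic $2$. We fix $n\geq 3$, put $c=2^{n-2}$, and let $\zeta$ be a primitive $2^{n-1}$-th root of unity in an extension of $K$. We assume that $\zeta+\zeta^{-1}\in K$. Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[{Eisele \cite[Theorem 1.1]{Eisele}}]\label{thm_main}
Let $B$ and $B'$ be blocks of finite group algebras over $\OO$, each with defect group $Q_{2^n}$ and with three simple modules up to isomorphism.
\begin{enumerate}
\item $B$ is Morita equivalent to $B'$ precisely when $k\otimes B$ is Morita equivalent to $k\otimes B'$.
\item $B$ is derived equivalent to $B'$.
\end{enumerate}
\end{thm}

Over $k$ these blocks were classified up to Morita equivalence by Erdmann \cite{Erdmann} and up to derived equivalence by Holm \cite{Holm}. Their characters were studied by Olsson \cite{Olsson}, and Cabanes and Picaronny \cite{CP} showed that they are perfectly isometric. Over $\OO$, one Morita equivalence class with defect group $Q_8$ was treated by Holm, Kessar and Linckelmann \cite{HKL}, and the general case in \cite{Eisele}. We know of no other proof. The recent classification of all blocks of quaternion defect in \cite{EEKLS}, which depends on the classification of finite simple groups, quotes \cite{Eisele} for the case of three simple modules.

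The argument of \cite{Eisele} shows that a symmetric lift of Erdmann's algebra $Q(3\mathcal K)^c$ is determined by its centre, viewed as a subring of a fixed semisimple algebra. Much of the work then goes into controlling the position of this subring, by constructing perfect self-isometries of a block of $\SL_2(q)$. We replace the centre of an order $\Lambda$ by its \emph{trace lattice}
\[
M(\Lambda)=\{(\chi(\lambda))_{\chi\in\Irr(\Lambda)} \mid \lambda\in\Lambda\}.
\]
For a block this is just the span of the columns of its character table. The proof has three steps.
\begin{enumerate}
\item A lift of $Q(3\mathcal K)^c$ is determined by the character values of four closed paths in its quiver. Up to units, which can be absorbed into the arrows, these are found by intersecting the trace lattice with coordinate subspaces (Section \ref{section_lift}).
\item Perfect isometries and tilting complexes change the trace lattice only by a signed permutation of the coordinates. For lifts of $Q(3\mathcal K)^c$, orthogonality to the decomposition matrix removes this ambiguity in a few lines (Section \ref{section_signs}).
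\item The isomorphisms obtained in this way respect any prescribed numbering of the simple modules. Uniqueness in this form passes along two-term tilting complexes, and so reaches the other algebras on Erdmann's list (Section \ref{section_transfer}).
\end{enumerate}
We need neither centres nor symmetrizing forms. The construction of perfect self-isometries, Alvis--Curtis duality, the automorphisms of the blocks of $\SL_2(q)$, the calculations with two-sided tilting complexes and the appeal to \cite{HKL} for $n=3$ all disappear. The results we quote are stated where they are used. They already underlie \cite{Eisele}, and no result proved in that paper is assumed.

Several ideas are borrowed. The plan of treating $Q(3\mathcal K)^c$ first and then tilting comes from \cite{Eisele} and its predecessor \cite{EiseleLift}. The count in Proposition \ref{prop_decomp}, the rescaling of generators in Theorem \ref{thm_lift} and the involution $\rho$ in Lemma \ref{lemma_signs} also have their origin in \cite{Eisele}. Describing an order inside its Wedderburn decomposition is the method of Plesken \cite{Plesken}. The trace lattice is a quotient of the Hochschild homology $HH_0(\Lambda)$, and for a block it is dual to Brou\'e's lattice of $\OO$-valued class functions \cite{Broue}. Its invariance properties are therefore well known, although we include the short proofs. Our contribution is the observation that it determines the order so directly.

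\section{Paths in the algebra $Q(3\mathcal K)^c$}\label{section_algebra}

Write $A$ for the algebra $Q(3\mathcal K)^c$, which has parameters $2,2,c$ in the tables of \cite{Erdmann}. Its quiver has vertices $1,2,3$ and one arrow $a_{ij}\in e_iAe_j$ for each pair $i\neq j$. From now on $\{i,j,l\}=\{1,2,3\}$. Put
\[
x_{ij}=a_{ij}a_{ji},\qquad m_{12}=m_{13}=2,\qquad m_{23}=c,\qquad m_{ji}=m_{ij}.
\]
All we take from the tables is that the arrows generate the radical of the finite-dimensional algebra $A$, that they satisfy
\begin{equation}\label{eq_rel}
a_{ij}a_{jl}=x_{il}^{\,m_{il}-1}a_{il},
\end{equation}
and that the Cartan invariants are
\begin{equation}\label{eq_cartan}
\dim e_iAe_j=m_{ij},\qquad \dim e_iAe_i=m_{ij}+m_{il}.
\end{equation}

\begin{lemma}\label{lemma_paths}
\begin{enumerate}
\item $e_iAe_j=k[x_{ij}]a_{ij}$ and $e_iAe_i=ke_i+x_{ij}k[x_{ij}]+x_{il}k[x_{il}]$.
\item $a_{ij}a_{jl}a_{li}\neq 0$.
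\end{enumerate}
\end{lemma}
\begin{proof}
A path which visits all three vertices has a subpath $a_{ij}a_{jl}$, so by \eqref{eq_rel} it equals a strictly longer path. Long paths vanish. Hence $A$ is spanned by the paths visiting at most two vertices, which is the first claim.

The element $x_{ij}$ is nilpotent and $k[x_{ij}]a_{ij}$ has dimension $m_{ij}$, so $x_{ij}^{m_{ij}}a_{ij}=0$. Applying \eqref{eq_rel} in two ways gives $a_{ij}a_{jl}a_{li}=x_{ij}^{m_{ij}}=x_{il}^{m_{il}}$. If this were zero, $e_iAe_i$ would be spanned by $m_{ij}+m_{il}-1$ elements, contrary to \eqref{eq_cartan}.
\end{proof}

\section{Trace lattices and the principal block of $\OO\SL_2(q)$}\label{section_trace}

By an \emph{order} we mean an $\OO$-algebra $\Lambda$, free of finite rank, such that $K\Lambda=K\otimes\Lambda$ is split semisimple. We call it a \emph{lift} of $k\otimes\Lambda$. Let $\Irr(\Lambda)$ be the set of irreducible characters of $K\Lambda$, and define
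\[
\tr:\Lambda\longrightarrow K^{\Irr(\Lambda)},\qquad \tr(\lambda)=(\chi(\lambda))_\chi .
\]
The space $K^{\Irr(\Lambda)}$ carries the pointwise product and the standard bilinear form. For $J\subseteq\Irr(\Lambda)$ we regard $K^J$ as the subspace of vectors supported on $J$.

\begin{defi}
Put $M(\Lambda)=\tr(\Lambda)$. Let $P(\Lambda)$ be the $\OO$-span of the vectors $\tr(e)$ for idempotents $e\in\Lambda$, that is, of the columns of the decomposition matrix. Two orders $\Lambda$ and $\Gamma$ are \emph{trace equivalent} if some signed permutation matrix $\varphi:K^{\Irr(\Lambda)}\to K^{\Irr(\Gamma)}$ maps $M(\Lambda)$ onto $M(\Gamma)$ and $P(\Lambda)$ onto $P(\Gamma)$.
\end{defi}

\begin{remark}\label{remark_into}
It is enough to find a signed permutation matrix in each direction which maps the two lattices \emph{into} their counterparts. Indeed, the composite has finite order, so all the inclusions are equalities.
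\end{remark}

\begin{thm}[{\cite[Proposition 4.1]{Olsson}, \cite[Theorem 1]{CP}}]\label{thm_cp}
Let $B\subseteq\OO G$ and $B'\subseteq\OO G'$ be blocks as in Theorem \ref{thm_main}.
\begin{enumerate}
\item Their irreducible characters take values in the field generated by $\zeta+\zeta^{-1}$ and the roots of unity of odd order.
\item They are perfectly isometric. That is, there are a bijection $\chi\mapsto\chi'$ between their irreducible characters and signs $\varepsilon_\chi$ such that $\mu(g,h)=\sum_\chi\varepsilon_\chi\chi(g)\chi'(h)$ is divisible in $\OO$ by $|C_G(g)|$ and by $|C_{G'}(h)|$, and vanishes if exactly one of $g$ and $h$ has odd order.
\end{enumerate}
\end{thm}

The result in \cite{CP} is stated for blocks with the same fusion pattern; the blocks with three simple modules are those in case (aa) of \cite{Olsson}.

\begin{prop}\label{prop_blocks}
The blocks in Theorem \ref{thm_main} are orders, and any two of them are trace equivalent.
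\end{prop}
\begin{proof}
By Hensel's lemma $\OO$ contains all roots of unity of odd order, so the character values of $B$ lie in $K$. The Brauer group of a complete discretely valued field with algebraically closed residue field is trivial \cite[Chapter X, \S7]{Serre}. Hence $KB$ is split.

The lattice $M(B)$ is spanned by the vectors $(\chi(g))_\chi$ for $g\in G$. Those with $g$ of odd order span $P(B)$, because the irreducible Brauer characters are linearly independent modulo $\pi$. The orthogonality relations give
\[
\varepsilon_\chi\chi'(h)=\sum_g\frac{\mu(g^{-1},h)}{|C_G(g)|}\,\chi(g),
\]
where $g$ runs over representatives of the conjugacy classes of $G$. The coefficients lie in $\OO$ and do not depend on $\chi$. If $h$ has odd order, then only elements $g$ of odd order contribute. So a signed permutation matrix maps $M(B')$ into $M(B)$ and $P(B')$ into $P(B)$. Now exchange the two blocks and use Remark \ref{remark_into}.
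\end{proof}

Choose a prime $q>3$ with $q\equiv 2^{n-1}-1 \pmod{2^n}$, and let $B_0$ be the principal block of $\OO\SL_2(q)$. It has defect group $Q_{2^n}$, three simple modules, and $c+5$ irreducible characters $\chi_1,\dots,\chi_6,\psi_1,\dots,\psi_{c-1}$. The following data are read off from \cite[Tables 5.4 and 9.1]{Bonnafe}, where $1\leq r,s\leq c-1$.
\begin{equation}\label{eq_table}
\begin{array}{c|ccc|c|c}
 & d_1&d_2&d_3& z & v_s\\ \hline
\chi_1&1&0&0&1&-1\\
\chi_2&0&1&0&1&(-1)^s\\
\chi_3&0&0&1&1&(-1)^s\\
\chi_4&1&1&1&1&1\\
\chi_5&1&1&0&-1&0\\
\chi_6&1&0&1&-1&0\\
\psi_r&0&1&1&(-1)^r&\zeta^{rs}+\zeta^{-rs}
\end{array}
\end{equation}
Here $D=(d_1,d_2,d_3)$ is the decomposition matrix, and $z$ lists the scalars by which the central involution acts. The vectors $-v_s$ are the columns of the character table of $B_0$ at the elements of order divisible by $4$. Any other element of $\SL_2(q)$ has odd order, or is the product of the central involution with an element of odd order. Writing $P_0=P(B_0)$ and $M_0=M(B_0)$, we obtain
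\begin{equation}\label{eq_M0}
P_0=\OO d_1+\OO d_2+\OO d_3,\qquad M_0=P_0+zP_0+\sum_{s=1}^{c-1}\OO v_s .
\end{equation}
Each $v_s$ is orthogonal to $P_0$, since $\sum_{r=0}^{2c-1}\zeta^{rs}=0$.

\begin{defi}
An order is \emph{admissible} if it is trace equivalent to $B_0$.
\end{defi}

\section{Recovering a lift of $Q(3\mathcal K)^c$ from its trace lattice}\label{section_lift}

In this section $\Lambda$ is an order with $c+5$ irreducible characters and with a given isomorphism $k\otimes\Lambda\cong A$. Lift the $e_i$ to orthogonal idempotents of $\Lambda$ and the arrows to elements of $e_i\Lambda e_j$. We keep the names $e_i$, $a_{ij}$ and $x_{ij}=a_{ij}a_{ji}$ for the lifts. Lemma \ref{lemma_paths} and Nakayama's lemma give
\begin{equation}\label{eq_span}
e_i\Lambda e_j=\OO[x_{ij}]a_{ij},\qquad e_i\Lambda e_i=\OO e_i+N_{ij}+N_{il},\qquad\text{where } N_{ij}=x_{ij}\OO[x_{ij}].
\end{equation}
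As $a_{ij}x_{ji}=x_{ij}a_{ij}$, the first equation shows that $N_{ij}=e_i\Lambda e_j\Lambda e_i$.

\begin{prop}\label{prop_decomp}
The rings $e_i\Lambda e_i$ are commutative, and the characters of $\Lambda$ can be numbered so that $\tr(e_i)=d_i$ for $i=1,2,3$.
\end{prop}
\begin{proof}
The space $KN_{ij}$ is a commutative two-sided ideal of the semisimple algebra $e_iK\Lambda e_i$, and is therefore central in it. By \eqref{eq_span}, $e_i\Lambda e_i$ is commutative. Hence $\chi(e_i)\in\{0,1\}$ for all $\chi$.

The sets $X_i=\{\chi\mid\chi(e_i)=1\}$ cover $\Irr(\Lambda)$. By \eqref{eq_cartan} they satisfy $|X_i|=m_{ij}+m_{il}$ and $|X_i\cap X_j|=m_{ij}$. Thus
\[
c+5=(2c+8)-(c+4)+|X_1\cap X_2\cap X_3|,
\]
and the triple intersection has one element. The sizes of all these intersections determine how often each row occurs in the decomposition matrix, and the result is $D$.
\end{proof}

Fix such a numbering. The sets $J_{ij}=X_i\cap X_j$ are
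\[
J_{12}=\{\chi_4,\chi_5\},\qquad J_{13}=\{\chi_4,\chi_6\},\qquad J_{23}=\{\chi_4,\psi_1,\dots,\psi_{c-1}\}.
\]
On $e_i\Lambda e_i$ the map $\tr$ is injective and multiplicative. Put
\[
y_{ij}=\tr(x_{ij})=\tr(x_{ji}),\qquad I_{ij}=\tr(N_{ij})=y_{ij}\OO[y_{ij}],\qquad t=\tr(a_{12}a_{23}a_{31}).
\]
Then $I_{ij}=I_{ji}$ is supported on $J_{ij}$, and $t$ is supported on $\chi_4$. The next proposition is the key point of the proof.

\begin{prop}\label{prop_key}
We have $M(\Lambda)\cap K^{J_{ij}}=I_{ij}$ and $M(\Lambda)\cap K^{\{\chi_4\}}=\OO t\neq 0$.
\end{prop}
\begin{proof}
Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. Then $t$ is the trace of $a_{ij}a_{jl}a_{li}$. This element belongs to $e_i\Lambda e_j\Lambda e_i=N_{ij}$, and by Lemma \ref{lemma_paths} it does not belong to $\pi\Lambda$. So $t\in I_{ij}\setminus\pi I_{ij}$, and therefore
\begin{equation}\label{eq_t}
I_{ij}\cap K^{\{\chi_4\}}=\OO t\neq 0\qquad\text{for all }i\neq j.
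\end{equation}
Since $\tr$ vanishes on $e_i\Lambda e_j$ for $i\neq j$, it follows from \eqref{eq_span} that
\[
M(\Lambda)=P_0+I_{12}+I_{13}+I_{23}.
\]
Take an element of $M(\Lambda)$ supported on $J_{ij}$ and write it as such a sum. Its coordinates at $\chi_1,\chi_2,\chi_3$ show that the summand from $P_0$ is zero. Any two of the sets $J_{12},J_{13},J_{23}$ meet only in $\chi_4$, so the summands from $I_{il}$ and $I_{jl}$ are supported on $\chi_4$. By \eqref{eq_t} they lie in $\OO t\subseteq I_{ij}$. This proves the first equation, and the second then follows from \eqref{eq_t}.
\end{proof}

\begin{thm}\label{thm_lift}
Let $\Lambda'$ be a second order as above, with corresponding elements $e_i'$, $a_{ij}'$, $y'_{ij}$, $t'$, and with its characters numbered as in Proposition \ref{prop_decomp}. If $M(\Lambda)=M(\Lambda')$, then there is an isomorphism $\Lambda\to\Lambda'$ sending each $e_i$ to $e_i'$.
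\end{thm}
\begin{proof}
Let $(i,j)$ run through $(1,2),(2,3),(3,1)$. By Proposition \ref{prop_key} we have $y_{ij}\OO[y_{ij}]=y'_{ij}\OO[y'_{ij}]$ and $\OO t=\OO t'$. Write $y'_{ij}=u_{ij}(y_{ij})y_{ij}$ with a polynomial $u_{ij}$ over $\OO$. The numbers $y_{ij}(\chi_4)$ and $y'_{ij}(\chi_4)$ generate the same ideal of $\OO$. This ideal is non-zero by \eqref{eq_t}, and it is proper because $x_{ij}$ is nilpotent modulo $\pi$. Hence $u_{ij}(0)$ is a unit.

Replace $a_{ij}$ by $u_{ij}(x_{ij})a_{ij}$. This achieves $y_{ij}=y'_{ij}$ and changes $t$ by a unit. Next multiply $a_{12}$ by a suitable unit of $\OO$ and $a_{21}$ by its inverse, to achieve $t=t'$ as well. Modulo the square of the radical of $A$, each arrow has only been multiplied by a non-zero scalar. So the new elements, together with the $e_i$, still generate $\Lambda$.

Let $V$ be the simple right $K\Lambda$-module with character $\chi$. Each space $Ve_i$ has dimension at most one. After choosing bases of these spaces, each arrow is therefore given by a scalar, which is zero unless $\chi$ lies in the corresponding set $J_{ij}$.
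\begin{itemize}
\item If $\chi\in J_{ij}\setminus\{\chi_4\}$, then $a_{ij}$ acts non-trivially, since $V$ is simple and $a_{ij}$ generates the left $e_i\Lambda e_i$-module $e_i\Lambda e_j$. Choose the bases so that $a_{ij}$ is given by $1$. Then $a_{ji}$ is given by $y_{ij}(\chi)$.
\item If $\chi=\chi_4$, then $t(\chi)\neq0$, and we choose the bases so that $a_{12}$ and $a_{23}$ are given by $1$. Then $a_{31}$, $a_{21}$, $a_{32}$ and $a_{13}$ are given by $t(\chi)$, $y_{12}(\chi)$, $y_{23}(\chi)$ and $y_{31}(\chi)/t(\chi)$.
\end{itemize}
The same formulas hold for $\Lambda'$. Thus $\Lambda$ and $\Lambda'$ embed in one product of matrix algebras in such a way that corresponding generators have the same image.
\end{proof}

\section{Fixing the signs and the order of the characters}\label{section_signs}

To apply Theorem \ref{thm_lift} we must show that an admissible lift of $A$ has trace lattice $M_0$ itself, rather than an image of $M_0$ under a signed permutation.

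\begin{lemma}\label{lemma_signs}
Let $\varphi$ be a signed permutation of $K^{\Irr(B_0)}$ with $\varphi(P_0)=P_0$. Then $\varphi(M_0)=\sigma(M_0)$ for some permutation $\sigma$, without signs, of $\psi_1,\dots,\psi_{c-1}$.
\end{lemma}
\begin{proof}
Put $H=\{\chi_1,\dots,\chi_4\}$ and $E=\{\psi_1,\dots,\psi_{c-1}\}$. The vectors $d_1$, $d_2-d_3$ and $d_2+d_3-d_1$ form an orthogonal basis of $KP_0$, with squared lengths $4$, $4$ and $4c$. So the orthogonal projection onto $KP_0$ has diagonal entries
\[
\frac14+\frac1{4c}\ \text{ on } H,\qquad \frac12\ \text{ on }\{\chi_5,\chi_6\},\qquad \frac1c\ \text{ on }E .
\]
As $\varphi$ commutes with this projection, its underlying permutation preserves $H$. If $c>2$ it also preserves $\{\chi_5,\chi_6\}$ and $E$.

The vectors in $K^H$ orthogonal to $P_0$ are the multiples of $w=(1,1,1,-1,0,\dots,0)$. Hence $\varphi(w)=\pm w$. Note also that $\varphi(zP_0)=z^\varphi P_0$, where $z^\varphi$ is the image of $z$ under the underlying permutation of $\varphi$. If $c=2$, then $z$ equals $1$ on $H$ and $-1$ elsewhere, and $v_1=-w$. In this case \eqref{eq_M0} gives $\varphi(M_0)=M_0$.

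Now let $c>2$. Every vector in $P_0$ is constant on $E$, so $\varphi(d_2)\in P_0$ forces all the signs of $\varphi$ on $E$ to be equal. Composing $\varphi$ with $\pm1$ and a permutation of $E$, we may assume that it is the identity on $K^E$. Then $z^\varphi=z$. Moreover $\varphi(v_s)-v_s$ lies in $K^H$ and is orthogonal to $P_0$, so it equals $\lambda_s w$ for some $\lambda_s\in K$.

If $s$ is even, the first two entries of $\varphi(v_s)$ are $\lambda_s-1$ and $\lambda_s+1$. Both must be $\pm1$, so $\varphi(v_s)=v_s$. If $s$ is odd, then $v_s=-w+v_s|_E$ and so $\varphi(v_s)=-\varphi(w)+v_s|_E$. Therefore $\varphi(M_0)=M_0$ if $\varphi(w)=w$.

If $\varphi(w)=-w$, let $\rho$ be the permutation $\psi_r\mapsto\psi_{c-r}$. It preserves $P_0$, and it fixes $z$ because $c$ is even. It multiplies $v_s|_E$ by $(-1)^s$ because $\zeta^c=-1$. Hence $\rho\varphi(v_s)=(-1)^sv_s$ for all $s$, and $\rho\varphi(M_0)=M_0$.
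\end{proof}

\begin{defi}
A basic $k$-algebra $\bar\Lambda$ \emph{lifts uniquely} if the following holds. For any admissible orders $\Lambda$ and $\Lambda'$ and any isomorphisms $k\otimes\Lambda\cong\bar\Lambda\cong k\otimes\Lambda'$, there is an isomorphism $\Lambda\cong\Lambda'$ which induces the same bijection between the isomorphism classes of indecomposable projective modules.
\end{defi}

\begin{corollary}\label{cor_q3k}
The algebra $Q(3\mathcal K)^c$ lifts uniquely.
\end{corollary}
\begin{proof}
An admissible lift $\Lambda$ has $c+5$ irreducible characters. Number them as in Proposition \ref{prop_decomp}, so that $P(\Lambda)=P_0$. By admissibility, $M(\Lambda)=\varphi(M_0)$ for some $\varphi$ as in Lemma \ref{lemma_signs}. After renumbering the $\psi_r$, which does not affect the decomposition matrix, we have $M(\Lambda)=M_0$. The same applies to $\Lambda'$, and Theorem \ref{thm_lift} gives the required isomorphism.
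\end{proof}

\section{Transfer along two-term tilting complexes}\label{section_transfer}

Complexes in this section are bounded complexes of finitely generated projective right modules, and morphisms are taken up to homotopy. A complex is \emph{two-term} if it is isomorphic to one concentrated in two adjacent degrees. We quote two theorems.

\begin{thm}[{\cite[Chapter IX]{Erdmann}, \cite{Holm}}]\label{thm_list}
For a block $B$ as in Theorem \ref{thm_main}, the basic algebra of $k\otimes B$ is one of Erdmann's algebras $Q(3\mathcal A)_2^c$, $Q(3\mathcal B)^c$ and $Q(3\mathcal K)^c$. The second and the third are endomorphism algebras of two-term tilting complexes over the first.
\end{thm}

\begin{thm}[{\cite{RickardMorita}, \cite{RickardFunctors}, \cite[Theorem 3.3]{RickardLift}}]\label{thm_rickard}
Let $R\in\{k,\OO\}$, and let $\Lambda$ be an $R$-algebra which is free of finite rank.
\begin{enumerate}
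\item Let $T$ be a tilting complex over $\Lambda$ such that $\Gamma=\End(T)$ is $R$-free. Then $\Lambda$ and $\Gamma$ are derived equivalent, and there is an $R$-linear triangle equivalence $F:\Kb{\Lambda}\to\Kb{\Gamma}$ which sends the summand of $T$ defined by an idempotent $f\in\Gamma$ to $f\Gamma$. In particular $F(\Lambda)$ is a tilting complex with endomorphism ring $\Lambda$.
\item If $R=\OO$, then every tilting complex $\bar T$ over $k\otimes\Lambda$ is isomorphic to $k\otimes T$ for a tilting complex $T$ over $\Lambda$. The ring $\End(T)$ is $\OO$-free, and reduction induces an isomorphism $k\otimes\End(T)\cong\End(\bar T)$.
\end{enumerate}
\end{thm}

\begin{remark}\label{remark_inverse}
If $T$ in part 1 lies in degrees $-1$ and $0$, then $X=F(\Lambda)$ is isomorphic to a complex in degrees $0$ and $1$. Indeed, $\Hom(\Gamma,X[r])\cong\Hom(T,\Lambda[r])=0$ for $r>1$, so the terms of $X$ in degrees above $1$ split off as a contractible summand. Dually, $\Hom(X,\Gamma[r])\cong\Hom(\Lambda,T[r])=0$ for $r>0$, so the terms in negative degrees split off too.
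\end{remark}

\begin{prop}\label{prop_tilt}
Let $T$ be a tilting complex over an order $\Lambda$ such that $\Gamma=\End(T)$ is $\OO$-free. Then $\Gamma$ is an order, and it is trace equivalent to $\Lambda$.
\end{prop}
\begin{proof}
The tilting complex $K\otimes T$ over the split semisimple algebra $K\Lambda$ is a direct sum of shifts of simple modules, in which every simple module occurs in exactly one degree. So its endomorphism algebra $K\Gamma$ is split semisimple. Moreover, if $V_\chi$ is the simple left $K\Lambda$-module with character $\chi$, then $T\otimes_\Lambda V_\chi$ has cohomology in a single degree $n_\chi$, and these cohomology groups are the simple $K\Gamma$-modules. Call their characters $\chi'$. For a chain map $f:T\to T$, the Hopf trace formula gives
\[
(-1)^{n_\chi}\chi'(f)=\sum_r(-1)^r\operatorname{Trace}\bigl(f^r\otimes 1\mid T^r\otimes_\Lambda V_\chi\bigr).
\]
Extend the component $f^r$ by zero to an endomorphism of a free module, and let $\lambda_r\in\Lambda$ be the sum of the diagonal entries of its matrix. The trace on the right is $\chi(\lambda_r)$. Hence the vector $((-1)^{n_\chi}\chi'(f))_\chi$ lies in $M(\Lambda)$.

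An idempotent of $\Gamma$ is the projection onto a direct summand of $T$. For it the right hand side is an alternating sum of characters of projective modules, so the vector lies in $P(\Lambda)$. To finish, apply the same argument to the tilting complex $F(\Lambda)$ over $\Gamma$, and use Remark \ref{remark_into}.
\end{proof}

The next lemma combines the open orbit argument of Jensen, Su and Zimmermann \cite{JSZ} with the successive approximation used in \cite{RickardLift}.

\begin{lemma}\label{lemma_rigid}
Let $X$ and $Y$ be complexes over an order, both in degrees $0$ and $1$, such that $\Hom(X,X[1])=0$ and $\Hom(Y,Y[1])=0$. If $X$ and $Y$ have the same class in the Grothendieck group of projective modules, then $X\cong Y$.
\end{lemma}
\begin{proof}
After adding contractible complexes, we may assume that $X$ and $Y$ have the same terms, with differentials $d,d':X^0\to X^1$. The hypothesis on $X$ says that
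\[
\End(X^1)\oplus\End(X^0)\longrightarrow\Hom(X^0,X^1),\qquad (a,b)\mapsto ad-db
\]
is surjective. Modulo $\pi$, this is the differential of the orbit map of $\Aut(k\otimes X^1)\times\Aut(k\otimes X^0)$ at the reduction of $d$. So that orbit is Zariski open in the vector space $k\otimes\Hom(X^0,X^1)$. The same holds for $d'$, and therefore the two orbits meet. Automorphisms of projective modules lift, so we may assume that $d\equiv d'\pmod\pi$.

If $d\equiv d'\pmod{\pi^r}$ with $r\geq1$, write $d'-d=\pi^r(ad-db)$. Then $(1+\pi^ra)d(1+\pi^rb)^{-1}\equiv d'\pmod{\pi^{r+1}}$. Repeating this step and passing to the limit gives an isomorphism $X\cong Y$.
\end{proof}

\begin{prop}\label{prop_transfer}
Let $\bar T$ be a two-term tilting complex over a basic $k$-algebra $\bar\Lambda$ such that $\bar\Gamma=\End(\bar T)$ is basic. Then $\bar\Lambda$ lifts uniquely if and only if $\bar\Gamma$ does.
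\end{prop}
\begin{proof}
By Remark \ref{remark_inverse} the situation is symmetric, so assume that $\bar\Gamma$ lifts uniquely. Place $\bar T$ in degrees $-1$ and $0$, and write it as a sum of indecomposable complexes $\bar T_i$. Let $\Lambda$ and $\Lambda'$ be admissible orders whose reductions are identified with $\bar\Lambda$. Number their indecomposable projective modules $e_j\Lambda$ and $e'_j\Lambda'$ according to these identifications.

By Theorem \ref{thm_rickard} and the lifting of idempotents, $\bar T$ lifts to tilting complexes $T=\bigoplus T_i$ over $\Lambda$ and $T'=\bigoplus T'_i$ over $\Lambda'$, where $T_i$ and $T_i'$ reduce to $\bar T_i$. We choose them without contractible summands. Their reductions then have none either, so $T$ and $T'$ lie in degrees $-1$ and $0$.

By Proposition \ref{prop_tilt}, $\End(T)$ and $\End(T')$ are admissible lifts of $\bar\Gamma$. By assumption we can identify them with a single order $\Gamma$, in such a way that the associated equivalences
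\[
F:\Kb{\Lambda}\longrightarrow\Kb{\Gamma},\qquad F':\Kb{\Lambda'}\longrightarrow\Kb{\Gamma}
\]
satisfy $F(T_i)\cong F'(T_i')$ for all $i$. The classes $[T_i]$ and $[T'_i]$ form bases of the respective Grothendieck groups. The coordinates of $[e_j\Lambda]$ in the first basis equal those of $[e'_j\Lambda']$ in the second, since both can be computed over $\bar\Lambda$. Hence $F(e_j\Lambda)$ and $F'(e'_j\Lambda')$ have the same class. These complexes have no self-extensions, and by Remark \ref{remark_inverse} they may be taken in degrees $0$ and $1$. By Lemma \ref{lemma_rigid} they are isomorphic. Thus
\[
\Lambda\cong\End\Bigl(\bigoplus_jF(e_j\Lambda)\Bigr)\cong\End\Bigl(\bigoplus_jF'(e'_j\Lambda')\Bigr)\cong\Lambda',
\]
and this isomorphism sends each $e_j$ to $e_j'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The blocks $B$ and $B'$ are admissible by Proposition \ref{prop_blocks}. So are their basic orders $\Lambda$ and $\Lambda'$, by Proposition \ref{prop_tilt} applied to a progenerator. By Corollary \ref{cor_q3k} and Proposition \ref{prop_transfer}, all the algebras in Theorem \ref{thm_list} lift uniquely.

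If $k\otimes B$ and $k\otimes B'$ are Morita equivalent, then $\Lambda$ and $\Lambda'$ are admissible lifts of the same one of these algebras. Hence $\Lambda\cong\Lambda'$, and $B$ is Morita equivalent to $B'$. The converse follows by reduction modulo $\pi$. This proves the first statement.

By Theorem \ref{thm_list} and Remark \ref{remark_inverse}, a sequence of at most two tilting complexes leads from $k\otimes\Lambda$ to $Q(3\mathcal K)^c$. Lift them in turn by Theorem \ref{thm_rickard}. By Proposition \ref{prop_tilt}, this shows that $\Lambda$ is derived equivalent to an admissible lift of $Q(3\mathcal K)^c$. The same is true of $\Lambda'$, and the two lifts are isomorphic by Corollary \ref{cor_q3k}. This proves the second statement.
\end{proof}

\end{document}
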